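\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Og}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\dg}{\dagger}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Smin}{S_{\rm min}}
\newcommand{\Sred}{S_{\rm red}}
\newcommand{\hf}{\tfrac{1}{2}}

\begin{document}

\title{BRST Field Theory of Particles and Strings\\ with an Independent Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct BRST field theories for bosonic particles and strings in the
Brink-Di Vecchia-Howe-Polyakov (BDHP) formulation, where the field depends on
the einbein or the world-sheet metric. The naive action is shown to give
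vanishing correlation functions to all orders, for any integer spin and for
strings. For generalized actions with the BRST field equation we derive a
necessary and sufficient condition for the correct propagator, and we give one
explicit action which satisfies it in all these cases. This action extends to
interacting gauge theories, including Yang-Mills theory and cubic open string
field theory. Its field equations are exactly the non-linear BDHP equations, it
needs no additional tower of ghosts, and its Green's functions equal those of
the ordinary theory to all orders of perturbation theory.
\end{abstract}

\newpage

\section{Introduction}

The motion of a relativistic particle or string is governed by first-class
constraints, the simplest of which is the mass-shell condition $p^2+m^2=0$.
They can be collected in a nilpotent BRST operator $Q$, which then serves as
the kinetic operator of a field theory \cite{WS,EW}:
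\be
\Smin[\phi]=\hf\la\phi,Q\phi\ra+U(\phi).
\label{min}
\ee
Here $U$ contains the self-interactions. We call (\ref{min}) the minimal theory.

In the formulation of Brink, Di Vecchia, Howe and Polyakov \cite{BDHP} the
metric on the world line or world sheet is an independent variable. Its
components $y^a$ have vanishing momenta. These further constraints come with
ghosts $\theta^a$, and the BRST operator becomes \cite{HT}
\be
\Og=Q+d,\qquad d=\sum_{a=1}^{N}\theta^a\frac{\pl}{\pl y^a}.
\label{Om}
\ee
By the Poincar\'e lemma $\Og$ and $Q$ have the same cohomology. Nevertheless,
van Holten \cite{vH} found that for a scalar particle the naive action
$\hf(\Psi,\Og\Psi)$ defines a quantum theory with vanishing correlation
functions. He proposed to replace it by
\be
S_G=\hf(\Psi,G\,\Og\Psi),
\label{SG}
\ee
with $G\Og$ self-adjoint, obtained the Klein-Gordon propagator from a
particular singular $G$, and argued that strings need a similar modification.

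No $G$ was given there for a gauge field or a string. The scalar case is not
settled either: the result of ref.~\cite{vH} requires division by the infinite
volume of the space of einbeins and, as we explain in sect.~3, a gauge-fixing
term which constrains a gauge-invariant field. Later constructions of field
theories from world lines, such as \cite{vH2,CLW,RB}, use the minimal operator.
The closest work known to us is that of Barnich and Grigoriev
\cite{BG}.\footnote{Trivial pairs were considered earlier in \cite{WS2}. For
their elimination from field equations, as opposed to actions, see
\cite{BGST}.} They showed that two trivial pairs can be removed from the action
if they are quantized together in a Fock space. They also pointed out that in
the co-ordinate representation, which is the one in eq.~(\ref{Om}), this
reduction cannot be made without additional ingredients.

In this paper we solve the problem in the co-ordinate representation, for any
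bosonic minimal theory and any number of variables $y^a$. After setting up the
gauge fixing in sect.~2, we prove in sect.~3 that the naive theory is trivial
to all orders, for strings as well as particles. In sect.~4 we determine which
actions (\ref{SG}) with field equation $\Og\Psi=0$ have the correct propagator,
and construct one which works in all cases, including $N=\infty$. In sect.~5 we
add self-interactions with non-abelian gauge symmetry, and in sect.~6 we show
that the resulting Green's functions are exactly those of the minimal theory.

\section{Gauge fixing}

We take the minimal theory as given. Its wave functions form a real vector
space $V=\bigoplus_l V^l$, graded by ghost number, with the classical fields in
$V^0$, the gauge parameters in $V^{-1}$ and the sources in $V^1$. The operator
$Q$ raises $l$ by one and is a differential operator in the space-time
co-ordinates $x$. The inner product is an integral over $x$. It is symmetric
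and non-degenerate, and satisfies\footnote{If one starts from the antisymmetric
form $\omega$ of the antifield formalism, with
$\omega(Q\alpha,\beta)=-(-1)^l\omega(\alpha,Q\beta)$ for $\alpha\in V^l$, then
$\la\alpha,\beta\ra=(-1)^{l(l+1)/2}\omega(\alpha,\beta)$ has these properties.}
\be
\la Q\alpha,\beta\ra=\la\alpha,Q\beta\ra,\qquad
\la V^l,V^{l'}\ra=0\quad\mbox{unless}\quad l+l'=1.
\label{prod}
\ee
There is also a co-BRST operator $b_0$ of ghost number $-1$, for which
$\Delta=\{Q,b_0\}$ is the wave operator. Whenever we use propagators we
suppose, as in \cite{vH}, that $\Delta^{-1}$ exists and that one may integrate
by parts in $x$.

The BDHP field $\Psi$ belongs to the space $W$ of polynomials in $y^a$ and
$\theta^a$ with coefficients in $V$. It is a differential form on the space of
metrics, with $\theta^a=dy^a$. The operators $Q$ and $b_0$ anticommute with
$\theta^a$. We write $W^{k,l}$ for the $k$-forms with values in $V^l$; their
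ghost number is $k+l$. As in \cite{vH}, components of all ghost numbers are
present and are commuting variables.

For finite $N$ the usual inner product $(\Phi,\Psi)$ combines (\ref{prod}) with
$\int d^Ny\,d^N\theta$. It pairs components whose ghost numbers add up to
$N+1$. We shall mostly use a different symmetric product,
\be
\lla\Phi,\Psi\rra=\int d\mu\,\sum_k\frac{1}{k!}\,
\la\Phi_{a_1\ldots a_k},\Psi_{a_1\ldots a_k}\ra,\qquad
d\mu=\prod_a\frac{dy^a}{\sqrt{2\pi}}\,e^{-(y^a)^2/2}.
\label{gauss}
\ee
It exists for $N=\infty$ as well, and
\be
\lla W^{k,l},W^{k',l'}\rra=0\quad\mbox{unless}\quad k'=k,\quad l'=1-l.
\label{sel}
\ee
For finite $N$ the two products differ by the Gaussian weight, a Hodge duality
in $\theta$ and phases. These can be absorbed in $G$, so the class of actions
(\ref{SG}) may be written with either product.

With respect to (\ref{gauss}) $Q$ is self-adjoint, whilst
\be
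d^\dg=\Big(y^a-\frac{\pl}{\pl y^a}\Big)\frac{\pl}{\pl\theta^a},\qquad
\cN\equiv\{d,d^\dg\}=\Big(y^a-\frac{\pl}{\pl y^a}\Big)\frac{\pl}{\pl y^a}
+\theta^a\frac{\pl}{\pl\theta^a}.
\ee
This is the supersymmetric oscillator \cite{EW2}. The operator $\cN$ is
diagonalized by Hermite polynomials and has eigenvalues $0,1,2,\ldots$ Its
kernel is $V$, regarded as the space of constant 0-forms. If $\Pi_0$ denotes
the projection on 0-forms, the projection on this kernel is
$\pi=\int d\mu\,\Pi_0$. We have the orthogonal decomposition
\be
W=V\oplus\cC\oplus d\,\cC,\qquad \cC={\rm im}\,d^\dg,
\label{hodge}
\ee
and each summand is mapped into itself by $Q$, $\cN$ and $\Pi_0$.

Define $h=d^\dg\cN^{-1}$, with $h=0$ on $V$. Since $d^\dg$ anticommutes with $Q$,
\be
h^2=0,\qquad \{\Og,h\}=1-\pi.
\label{hom}
\ee
It follows that every field can be written uniquely as
\be
\Psi=\phi+\Og u+v,\qquad \phi\in V,\quad u,v\in\cC,
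\label{dec}
\ee
namely with $\phi=\pi\Psi$, $u=h\Psi$ and $v=h\Og\Psi$. This change of
variables and its inverse are both local in $x$. The variable $u$ is pure
gauge, and it is removed by the condition
\be
d^\dg\Psi=0.
\label{gauge}
\ee
No space-time operator has to be inverted to reach this gauge. The BRST
transformations $\delta\Psi=\Og\Lambda$ which preserve it are precisely those
of the minimal theory, $\delta\phi=Q\pi\Lambda$.

\section{Point particles and strings}

For the scalar particle $N=1$, and $y$ is the einbein $e$.\footnote{Since $d$
does not depend on the choice of co-ordinates, one may equally take $y=\log e$
and keep the einbein positive.} With $H=D^2-m^2$, where $D^2$ is the covariant
laplacian of the background, we have $Q=cH$, $b_0=\pl/\pl c$ and
$\la\varphi,c\eta\ra=\int d^nx\sqrt{-g}\,\varphi\eta$. In components
\be
\Psi=\varphi+c\,\eta+\theta\,\xi+\theta c\,\zeta,\qquad
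\Og\Psi=c\,H\varphi+\theta\,\pl_y\varphi+\theta c\,(\pl_y\eta-H\xi).
\label{comp}
\ee
Up to normalization $(\varphi,\eta,\xi,\zeta)$ are the components
$(\psi_b,\psi_{cb},\psi,\psi_c)$ of ref.~\cite{vH}, where the momentum of
$\theta$ is used as the co-ordinate.

Massless particles of any integer spin are obtained by adding bosonic
oscillators on the world line. There are then three constraints, so $N=3$; the
minimal theory, including Yang-Mills interactions for spin one, is described in
\cite{RB}.

For the critical bosonic string $Q$ is built from the Virasoro constraints, $x$
is the centre of mass and $\Delta=L_0$. For closed strings one uses the
level-matched states with their usual product, and $\Delta=L_0+\bar L_0$
\cite{BZ}. The $y^a$ are the Fourier modes of the shift, of the logarithm of
the lapse and of the conformal factor, so that $N=\infty$. The product
$(\Phi,\Psi)$ is then undefined. To write the naive action one must keep a
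finite number $N\geq1$ of modes as arguments of the field. The other modes may
be discarded, or paired into Fock spaces as in \cite{BG} and included in $V$.

We now show that the naive theory is trivial in all these cases. The argument
is a counting rule which we shall need again in sect.~6. Consider Feynman rules
in which every field component carries a real weight, such that
\begin{itemize}
\item[(a)] a propagator only joins components whose weights add up to at least 1;
\item[(b)] every vertex has at least two legs, whose weights add up to at most 1.
\end{itemize}
Take a graph with $p$ propagators, $r$ vertices and $s$ external points of
weight zero. Adding the weights at the ends of all propagators, and then
counting these ends, gives
\be
p\leq r,\qquad 2p\geq 2r+s.
\label{count}
\ee
Hence $s=0$ and both inequalities are saturated. The only possible graphs are
vacuum graphs in which every vertex has two legs and weight exactly 1.

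In the gauges of ref.~\cite{vH} the action $\hf(\Psi,\Og\Psi)$ has the
propagator $\Delta^{-1}(b_0+\alpha\Og)$, where $\alpha$ is a gauge parameter.
A component of ghost number $q$ couples to a source of ghost number $N+1-q$,
which produces a field of ghost number $N-q$ or $N+2-q$. So (a) holds if we
give this component the weight $q/N$. Condition (b) holds for every vertex of
total ghost number at most $N$. This includes the Chern-Simons type vertices
$(\Psi,\Psi*\Psi)$ of string field theory and their higher-order analogues,
which have ghost number $N$. It includes any potential for the fields of ghost
number zero, such as $\varphi^4$. It also includes a term $(\Psi,G'\Og\Psi)$
whenever $G'$ raises the ghost number. The counting does not depend on
statistics, so it covers the ghost loops of Chern-Simons type theories, whose
gauge-fixed action has the same form as the classical one \cite{TB}.

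We conclude that {\em for every finite $N\geq1$, and with any of these
interactions, all Green's functions of the ghost number zero fields vanish in
the naive theory, to all orders of perturbation theory.} For strings this
establishes the failure anticipated in \cite{vH}.

The singular choice of $G$ made in \cite{vH} escapes this argument. It gives
the action
\be
S=\hf\int de\,d^nx\sqrt{-g}\;\varphi\,(D^2+\pl_e^2-m^2)\,\varphi,
\label{old}
\ee
which is the wave action in one more dimension, as was noticed there. The
Klein-Gordon propagator was obtained by adding a gauge-fixing term in which
$\zeta$ multiplies $\pl_e\varphi$. But $\varphi$ is BRST invariant, so no gauge
transformation can bring about $\pl_e\varphi=0$, and such a term changes the
theory. The gauge-invariant two-point function of (\ref{old}) itself, in flat
space and at equal values of $e$, is proportional to
\be
\int\frac{dk}{2\pi}\,\frac{1}{p^2+k^2+m^2}=\frac{1}{2\sqrt{p^2+m^2}}.
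\ee
It has a branch cut instead of a pole. A different $G$ is therefore needed
already for the scalar field.

\section{Quantum theory of the free fields}

From now on we require $\phi=\pi\Psi$ to lie in $V^0$, which is the usual
restriction on the classical field of the minimal theory; $u$ and $v$ remain
unrestricted. Consider an action $S_G=\hf K(\Psi,\Psi)$, where
\be
K(\Phi,\Psi)=\lla\Phi,G\,\Og\Psi\rra=K(\Psi,\Phi).
\label{K}
\ee
We take $G$ to be a differential operator in $x$. Its action on $y$ and
$\theta$ is arbitrary, provided $K$ is finite. The BRST-invariant sources we
consider are
\be
J=f(y)\,j,\qquad j\in V^1,\quad Qj=0,\quad \int d\mu\,f=1,
\label{source}
\ee
with $f$ a polynomial and $j$ of compact support in space-time.

We call $G$ {\em regular} if it meets two requirements. First, in any open
region of space-time without sources the field equation must imply
$\Og\Psi=0$. Second, the equation $K(\Phi,\Psi_J)=\lla\Phi,J\rra$, for all
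$\Phi$, must have a solution $\Psi_J$ for every source (\ref{source}). The
generating functional is then proportional to $\exp[-\frac{i}{2}C(J,J)]$, with
\be
C(J',J)=\lla J',\Psi_J\rra=K(\Psi_{J'},\Psi_J).
\ee
This does not depend on the choice of solution, and hence on the gauge.

In the minimal theory the corresponding solution is $Pj$, where
$P=\Delta^{-1}b_0$ and $QPj=j$. The two-point function
$C_0(j',j)=\la j',Pj\ra$ is symmetric by (\ref{prod}), and
\be
\la j',\phi\ra=\la QPj',\phi\ra=C_0(j',Q\phi),\qquad\phi\in V^0.
\label{rec}
\ee
We write $\simeq$ for an equality which holds whenever $j$ and $j'$ have
disjoint supports, that is, up to contact terms.

Whether $C\simeq C_0$ is decided by the restriction of $G$ to constant 0-forms.
This is the differential operator $G_0$ on $V^1$ defined by
\be
\la\phi,G_0j\ra=\lla\phi,Gj\rra,\qquad\phi\in V^0.
\ee
It maps closed sources to closed sources, because
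$\la Q\lambda,G_0j\ra=K(Q\lambda,Pj)=0$ for $\lambda\in V^{-1}$.

Let $G$ be regular, and decompose $\Psi_J$ as in (\ref{dec}). Outside the
support of $j$ we have $\Og\Psi_J=0$. Therefore $v=h\Og\Psi_J$ and
$\tilde\jmath\equiv Q\phi=\pi\Og\Psi_J$ vanish there as well, and
\be
C(J',J)\simeq\la j',\phi\ra=C_0(j',\tilde\jmath).
\label{c1}
\ee
Next take $\Phi=Pj'$ in the field equation. The term $\Og u$ drops out, and we
find
\be
C_0(j',j)=K(\phi+v,Pj')=\lla\phi+v,Gj'\rra\simeq\la\phi,G_0j'\ra
=C_0(G_0j',\tilde\jmath).
\label{c2}
\ee
Applying (\ref{c1}) to the source $G_0j'$ turns this into the sum rule
\be
C(G_0j',J)\simeq C_0(j',j).
\label{sum}
\ee
If $C\simeq C_0$, the sum rule gives
\be
C_0\big((G_0-1)j',j\big)\simeq0\qquad\mbox{for all closed } j,\,j'.
\label{crit}
\ee
Conversely, if (\ref{crit}) holds we apply it to $j'$ and $\tilde\jmath$. The
right-hand sides of (\ref{c1}) and (\ref{c2}) then agree, so that
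$C\simeq C_0$. Thus {\em a regular $G$ gives the two-point function of the
minimal theory at separated points if and only if (\ref{crit}) holds.}

To interpret this condition, note that by (\ref{rec})
\be
K(\phi,\phi)-\la\phi,Q\phi\ra=C_0\big((G_0-1)Q\phi,Q\phi\big).
\ee
On metric-independent fields the action must therefore be the minimal one, up
to a contact term quadratic in the minimal field equation.

The sum rule also excludes any action, local in $y$ or not, which is invariant
under translations of one of the $y^a$. Invariance means
$K((y^a+t)\phi,\phi')=K(y^a\phi,\phi')$ for $\phi,\phi'\in V^0$ and all $t$.
Then $K(\phi,\phi')=0$, so $G_0$ annihilates closed sources and (\ref{sum})
gives $C_0\simeq0$. Hence {\em if the minimal theory propagates anything, no
translation-invariant action is regular.} Some weight on the space of metrics
cannot be avoided.

It remains to find a regular $G$. We take
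\be
G=\Pi_0+\Og^\dg,\qquad\Og^\dg=Q+d^\dg,
\label{G}
\ee
for which $G_0=1$. With $\psi=\Pi_0\Psi$ the action reads
\be
S_G=\hf\int d\mu\,\la\psi,Q\psi\ra+\hf\lla\Og\Psi,\Og\Psi\rra.
\label{free}
\ee
It is real, BRST invariant, and local both in $x$ and in $y$.

Insert the decomposition (\ref{dec}). The three terms of
$\Og\Psi=Q\phi+Qv+dv$ lie in the three summands of (\ref{hodge}), so there are
no cross terms. The first two have zero norm, because $Q$ is self-adjoint and
nilpotent. The third has norm $\lla v,\cN v\rra$. Therefore
\be
S_G=\hf\la\phi,Q\phi\ra+\hf\lla v,Mv\rra,\qquad M=\cN+\Pi_0Q.
\label{split}
\ee
On $\cC$ the operator $\cN$ is invertible, and it commutes with the nilpotent
operator $\Pi_0Q$. Hence
\be
M^{-1}=\cN^{-1}-\cN^{-2}\,\Pi_0Q,
\label{Minv}
\ee
which is again a differential operator in $x$. So $v$ is an auxiliary field. In
any region of space-time the field equations are $Q\phi=0$ and $v=0$, and
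together these are equivalent to $\Og\Psi=0$.

The source term is $\la j,\phi\ra+\lla(f-1)j,v\rra$, and the field it produces
is $\Psi_J=Pj+M^{-1}(f-1)j$. This completes the proof that $G$ is regular. The
second term of $\Psi_J$ lies in $W^{0,1}\oplus W^{0,2}$, and by (\ref{sel}) it
is orthogonal to $J'\in W^{0,1}$. We conclude that
\be
C(J',J)=C_0(j',j).
\label{exact}
\ee
{\em For every $N\leq\infty$ the action (\ref{free}) has exactly the field
equation $\Og\Psi=0$ and exactly the two-point function of the minimal theory,
without contact terms.}

For the scalar particle, eq.~(\ref{comp}) gives
\be
S_G=\int d\mu\int d^nx\sqrt{-g}\,
\Big(\hf\varphi H\varphi+\pl_y\varphi\,(\pl_y\eta-H\xi)\Big).
\label{scalar}
\ee
In the gauge (\ref{gauge}) we have $\xi=\zeta=0$. The integral over $\eta$ then
imposes $\cN\varphi=0$, that is $\pl_y\varphi=0$. This is the constraint which
was wanted in ref.~\cite{vH}, but it now comes from a gauge-invariant term, and
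the integral over the einbein is normalized.

\section{Self-interactions}

We assume that the minimal interaction has the standard form for a
perturbative gauge theory, that of a cyclic $L_\infty$ algebra \cite{BZ,JRSW}.
With a coupling constant $\kappa$ this means
\be
\delta U=\la\delta\phi,I(\phi)\ra,\qquad
I(\phi)=\sum_{n\geq2}\frac{\kappa^{n-1}}{n!}\,\ell_n(\phi,\ldots,\phi),
\ee
where the products $\ell_n$ on $V$ are graded symmetric, have ghost number one,
and satisfy the generalized Jacobi identities together with $Q$. Cyclicity
ensures that they can be transposed with respect to (\ref{prod}). Scalar
potentials, Yang-Mills theory and classical open and closed string field theory
are all of this form. In this section and the next, all statements are to be
read as power series in $\kappa$.

The products extend to $W$ by multiplication of forms. We use the standard fact
that the tensor product of an $L_\infty$ algebra with an algebra of
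differential forms is again an $L_\infty$ algebra, with differential $\Og$
\cite{JRSW}. In particular, for $A\in W$ of ghost number zero there is a
Bianchi identity
\be
\Og F+I'(A)F=0,\qquad F\equiv\Og A+I(A),
\label{bianchi}
\ee
where $I'(A)X=\sum_{n\geq2}\kappa^{n-1}\ell_n(A,\ldots,A,X)/(n-1)!$. The
non-linear BDHP equation is $F=0$. The products are not cyclic with respect to
(\ref{gauss}), so the usual construction of an action for this equation does
not apply.

Write $\Psi=A+B$, where $A$ is the part of ghost number zero, and let
$a=\Pi_0A$. We define
\be
S=S_G+\int d\mu\,U(a)+\lla\Og\Psi,I(A)\rra.
\label{S}
\ee
For a scalar potential the last term vanishes by (\ref{sel}). For the open
string $I(A)=\kappa\,A*A$, and the action is cubic:
\be
S=\int d\mu\,\Big(\hf\la\psi,Q\psi\ra+\frac{\kappa}{3}\la a,a*a\ra\Big)
+\hf\lla\Og\Psi,\Og\Psi\rra+\kappa\lla\Og\Psi,A*A\rra.
\label{open}
\ee

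We now derive the field equations and gauge symmetries of (\ref{S}). Let $v_A$
be the part of $v$ of ghost number zero, and $v_B=v-v_A$, so that
$\Og B=\Og v_B$. By (\ref{sel}) two forms of equal ghost number are orthogonal.
This removes $\lla\Og A,\Og A\rra$ and $\lla\Og A,I(A)\rra$, and leaves
\be
S=\int d\mu\,\Smin[a]+\hf\lla v_B,Mv_B\rra+\lla\Og v_B,F\rra.
\label{S2}
\ee
The equation for $v$ has the form $Mv+O(\kappa)=0$. By (\ref{Minv}) it has a
unique solution $\bar v(\phi,u)$, which is of order $\kappa$. We first compute
the action $\Sred(\phi,u)$ on this solution.

Variation of $v_B$ in (\ref{S2}) gives
\be
Mv_B+d^\dg F+(QF)_{\cC}=0\qquad\mbox{in $W^{k,l}$, for all $l\neq k+1$},
\label{vB}
\ee
where the subscript denotes the projection on $\cC$. The excluded components
have positive ghost number, and $QF$ has ghost number 2. So the part of
(\ref{vB}) with ghost number $\leq0$ reads $Mv_-+d^\dg F=0$, where $v_-$ is the
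part of $v$ with negative ghost number. Now $d^\dg F$ has ghost number zero,
and $M^{-1}$ does not lower the ghost number. The two sides of
$v_-=-M^{-1}d^\dg F$ must therefore vanish separately:
\be
v_-=0,\qquad d^\dg F=0.
\label{constr}
\ee
By (\ref{vB}) and (\ref{constr}) the last two terms of (\ref{S2}) add up to
$\hf\lla v_B,QF\rra$. This only involves the components of $v$ in $W^{k,k-1}$.
For $k=0$ these are part of $v_-$. For $k\geq1$ they are annihilated by $\cN$
according to (\ref{vB}), since their ghost number is odd and that of $QF$ is
even. They all vanish, and hence
\be
\Sred(\phi,u)=\int d\mu\,\Smin[a]\,\Big|_{v=\bar v}.
\label{red}
\ee

The second equation (\ref{constr}) says that $hF=0$. With (\ref{hom}) and the
Bianchi identity it gives $F=\pi F+h\Og F=\pi F-hI'(A)F$, or
\be
F=\big(1+hI'(A)\big)^{-1}\cE,\qquad \cE\equiv\pi F\in V^1.
\label{FE}
\ee
Thus on $v=\bar v$ all components of $F$ are linear in the single quantity
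$\cE$. Since $\Pi_0F=Qa+I(a)$, the variation of (\ref{red}) is
\be
\delta\Sred=\lla\delta a,F\rra,\qquad
\delta a=\delta\phi+Q\,\delta u^{0,-1}+O(\kappa),
\ee
where $u^{0,-1}$ is the component of $u$ in $W^{0,-1}$. The term
$Q\,\delta u^{0,-1}$ lies in $\cC$ and is orthogonal to $\cE$. Substituting
(\ref{FE}) we obtain
\be
\frac{\delta\Sred}{\delta\phi}=T\cE,\qquad
\frac{\delta\Sred}{\delta u}=T'\cE,
\label{TT}
\ee
with field-dependent linear operators $T=1+O(\kappa)$ and $T'=O(\kappa)$.

The field equations follow at once. If $F=0$ and $v_B=0$, the action
(\ref{S2}) is stationary. Conversely, at a stationary point $v=\bar v$ and
$T\cE=0$, so $F=0$ by (\ref{FE}). Replacing $v_B$ by zero then gives a
stationary point with the same $\phi$ and $u$, and the uniqueness of $\bar v$
shows that $v_B$ was zero already. Therefore {\em the field equations of
(\ref{S}) are equivalent to}
\be
\Og A+I(A)=0,\qquad \Og B=0.
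\label{eom}
\ee
As $\pi B=0$, the second equation says that $B$ is pure gauge.

Eq.~(\ref{TT}) also contains the Noether identity
$\delta\Sred/\delta u=T'T^{-1}\,\delta\Sred/\delta\phi$. If $R(\phi,u)$ is the
transpose of $T'T^{-1}$, then $\Sred$ is invariant under
\be
\delta u=\lambda,\qquad\delta\phi=-R(\phi,u)\lambda,\qquad\lambda\in\cC.
\ee
Since $R=O(\kappa)$, we can solve $d\phi_t/dt=-R(\phi_t,tu)\,u$ by iteration,
starting from $\phi_t=\phi$ at $t=1$. Along this flow $\Sred(\phi_t,tu)$ is
constant. Let $\tilde\phi$ be the end point at $t=0$.

At $u=0$ the interaction terms of (\ref{S}) linear in $v$ are
$\lla\Pi_0v_A,I(\phi)\rra$ and $\lla\Og v,I(\phi)\rra$. Both vanish, because
$I(\phi)\in V$ is orthogonal to $\cC\oplus d\,\cC$. Hence $\bar v(\phi,0)=0$, and
\be
\Sred(\phi,u)=\Sred(\tilde\phi,0)=\Smin[\tilde\phi].
\ee
Finally, Taylor's formula gives
$S-\Sred=\hf\lla v-\bar v,(M+\Sigma)(v-\bar v)\rra$, with a symmetric
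field-dependent operator $\Sigma=O(\kappa)$. In terms of
$\tilde v=(1+M^{-1}\Sigma)^{1/2}(v-\bar v)$ we arrive at
\be
S=\Smin[\tilde\phi]+\hf\lla\tilde v,M\tilde v\rra.
\label{normal}
\ee

The change of variables $(\phi,u,v)\to(\tilde\phi,u,\tilde v)$ is the identity
at $\kappa=0$, and so is invertible. It does not contain $\Delta^{-1}$, and
order by order it is local in space-time if the minimal theory
is.\footnote{Eq.~(\ref{normal}) resembles the decomposition theorem for cyclic
homotopy algebras \cite{HK}. That theorem presupposes a cyclic inner product,
which is what is missing here.} We conclude that {\em the action (\ref{S}) is
invariant under arbitrary shifts of $u$ at fixed $\tilde\phi$ and $\tilde v$,
and under the minimal gauge transformations of $\tilde\phi$.} At $\kappa=0$
these make up all BRST transformations of $\Psi$, so the interaction preserves
every gauge symmetry of the free theory.

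\section{The ghost terms}

The shifts of $u$ act freely and are fixed completely by the gauge condition
(\ref{gauge}), which is $u=0$. Their Faddeev-Popov operator is the identity.
The corresponding ghosts decouple and have no gauge symmetry of their own, so
the infinite tower of ghosts met in ref.~\cite{vH} does not arise. We define
the functional integral with the translation-invariant measure $[D\phi][Dv]$ on
the surface $u=0$, continued away from it by the shift symmetry.

The classical equivalence (\ref{normal}) does not yet determine this integral,
since it leaves room for a Jacobian. We therefore integrate over $v$ directly,
at fixed and arbitrary $\phi$. For $u=0$
\be
\begin{split}
S={}&\Smin[\phi]+\hf\lla v,\cN v\rra+\hf\lla v,\Pi_0Qv\rra
+\int d\mu\,\big(U(\phi+\Pi_0v_A)-U(\phi)\big)\\
&+\lla Qv,I(\phi+v_A)\rra+\lla dv,I(\phi+v_A)\rra .
\end{split}
\label{gf}
\ee
We take the propagator from the second term and treat the last four terms as
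vertices. As shown in sect.~5, none of them is linear in $v$. To the component
of $v$ in $W^{k,l}$ we assign the weight
\be
w(k,l)=\frac{k+l}{2k+1}.
\ee
By (\ref{sel}) the propagator joins components of total weight
$w(k,l)+w(k,1-l)=1$, and $v_A$ has weight zero.

The first two vertices have weight zero. In the other two, all legs but one are
$v_A$. Since $I$ has ghost number one, the remaining leg of the third vertex
lies in some $W^{k,k-1}$, and has weight $(2k-1)/(2k+1)<1$. That of the fourth
vertex lies in some $W^{k,k+1}$, and has weight 1. Conditions (a) and (b) of
sect.~3 are thus satisfied.

By the counting rule (\ref{count}) there are no graphs with external fields
$v_A$. Vacuum graphs can only be made from the part of the fourth vertex with
two legs. But $I'(\phi)$ is an odd operator acting on $V$ alone, so it
anticommutes with $d^\dg$, and this part is
\be
\lla dv,I'(\phi)v_A\rra=-\lla v,I'(\phi)\,d^\dg v_A\rra=0.
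\ee
No graphs remain. For any polynomial functional ${\cal O}$ of the field $A$ we
have therefore
\be
\int[Dv]\;{\cal O}[A]\,e^{iS}\,\Big|_{u=0}
={\cal Z}_0\;{\cal O}[\phi]\,e^{i\Smin[\phi]}.
\label{main}
\ee
The constant ${\cal Z}_0$ is the Gaussian integral with kinetic operator $\cN$,
whose eigenvalues are integers. It depends neither on $\phi$ nor on the
background fields. No cancellation between divergent loops has been used, and
no sum over the modes of the metric has to be performed, so the result holds
for $N=\infty$ too.

What is left is the functional integral of the minimal theory. Its gauge-fixing
terms, ghosts, counterterms and any corrections to its measure are added as
functionals of $\phi$ in the usual way. We conclude that {\em to all orders of
perturbation theory, and for arbitrary values $y_i$ of the einbein or
world-sheet metric,}
\be
\big\la a(x_1,y_1)\cdots a(x_s,y_s)\big\ra_{S}
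=\big\la\phi(x_1)\cdots\phi(x_s)\big\ra_{\Smin}.
\label{green}
\ee

\section{Discussion}

The naive BDHP action fails because every metric variable shifts the ghost
number of the inner product by one. The physical field is then paired with a
Lagrange multiplier, which imposes the classical field equation and suppresses
all fluctuations. In the action (\ref{S}) the multipliers remove only the
dependence on the metric. This is why the same counting rule proves both the
triviality of the naive theory and the equality (\ref{green}).

Damping factors for non-minimal variables are familiar from BRST inner products
\cite{MO} and from the pure spinor string \cite{NB}. It is also known that a
field theory can be represented by a topological theory in one more dimension
\cite{KLS}. A weight alone does not solve the present problem, however. If the
Gaussian is inserted in the action (\ref{old}), written with
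$(\pl_e\varphi)^2$, the continuum is merely replaced by a tower of particles
with squared masses $m^2,m^2+1,m^2+2,\ldots$ The additional ingredient is the
term $\lla\Og\Psi,\Og\Psi\rra$, formed with a product which is positive in the
metric sector and indefinite in the minimal sector. The two factors of $Q$ in
it annihilate each other, and the whole tower becomes auxiliary.

Our results have some limitations. We have assumed bosonic fields and
multipliers, so world-line and world-sheet gravitini are not covered. The
interacting statements are perturbative, and they concern the equivalence of
two theories: the ultraviolet divergences or tachyons of the minimal theory are
inherited unchanged. Finally, the string vertex in (\ref{open}) multiplies
forms at the same point of the space of metrics. We have not investigated
whether there is an equivalent vertex which joins the metrics along half
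strings, as is done for the co-ordinates.

\end{document}
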